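\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\usepackage{amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Identities of matrices with Moore--Penrose inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Auinger, Dolinka, and Volkov proved that the identities of complex $2\times2$-matrices involving multiplication and Moore--Penrose inversion are not finitely based, and left the case of larger matrices open. We prove that there is no finite basis for any size $n\ge3$, with or without Hermitian conjugation in the signature. This remains so even if all identities of $18n\times18n$-matrices are granted for free.
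\end{abstract}

The few facts about identities, varieties, and term operations that we use without explanation can be found in \cite[Chapter~II]{BuSa81}.

Let $K$ be a subfield of the complex field closed under conjugation, and let $M_n(K)$ be the set of all $n\times n$-matrices over $K$. We write $A^*$ for the conjugate transpose of $A$. For each $A\in M_n(K)$, the equations
\begin{equation}
\label{eq:penrose}
AXA=A,\qquad XAX=X,\qquad (AX)^*=AX,\qquad (XA)^*=XA
\end{equation}
have a unique solution in $M_n(K)$, the \emph{Moore--Penrose inverse} $A^\dag$ \cite{Pen55}. The matrix $AA^\dag$ is the orthogonal projector onto the column space of $A$.

For $n\ge2$, the plain semigroup $(M_n(K),\cdot)$ contains a free semigroup of rank 2, so all its identities are trivial. Moore--Penrose inversion changes the picture. Auinger, Dolinka, and Volkov \cite{ADV12} proved that neither $(M_2(K),\cdot,{}^\dag)$ nor $(M_2(K),\cdot,{}^\dag,{}^*)$ has a finite identity basis. Their proof depends on the fact that the projectors in $M_2(K)$ generate a semigroup whose subgroups are abelian. This fails for $n>2$, and they left open whether the result extends to larger matrices. As far as we know, the question has remained unanswered. In this note we show that the result does extend to every $n$.

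Our passage between signatures follows Volkov's treatment of the Brandt semiring \cite{Vol21}; see also \cite{GV22}. He expressed the addition as a term operation of an inverse semigroup and then used Kleiman's semigroups \cite{Kle79}, whose small subalgebras obey the required identities in a richer signature while the whole semigroup violates an identity in a poorer one. We construct finite semigroups with an involution that play the same double role for matrices. On them Moore--Penrose inversion is represented by the involution, and every term operation of $(M_n(K),\cdot,{}^\dag,{}^*)$ can be treated along with it.

One such term operation is the \emph{Drazin inverse} \cite{Dra58}. This is the unique matrix $A^D$ such that $AA^D=A^DA$, $A^DAA^D=A^D$, and $A^{\ell+1}A^D=A^\ell$ whenever $\rank A^\ell=\rank A^{\ell+1}$. If $\ell$ is at least the size of $A$, then $A^\ell=(A^D)^{\ell+1}A^{2\ell+1}=A^{2\ell+1}(A^D)^{\ell+1}$, which gives the well-known formula $A^D=A^\ell(A^{2\ell+1})^\dag A^\ell$; see \cite{Cli68}. From now on, we fix $n\ge3$ and let $x^D$ abbreviate the term $x^\ell(x^{2\ell+1})^\dag x^\ell$ with $\ell=18n$.

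We start with the identities that are responsible for the absence of a finite basis.

\begin{lemma}
\label{lem:identity}
Define terms $\ba,\bb$ by either of the following two lines:
\begin{align}
\ba&:=x^{n-2}(x^{n-2})^\dag, & \bb&:=x^{n-1}(x^{n-1})^\dag;\label{eq:proj}\\
\ba&:=x^{n-2}z, & \bb&:=x^{n-1}x^Dz.\label{eq:drazin}
\end{align}
For $m\ge2$, let
\[
\bu_m:=\bb y_0\bb\cdot y_1\bb y_2\bb\cdots\bb y_m\cdot\bb,\qquad
\bv_m:=\bb y_0\bb\cdot y_1\ba y_2\ba\cdots\ba y_m\cdot\bb.
\]
Then $M_n(K)$ satisfies the identity
\begin{equation}
\label{eq:main}
\bu_m\bv_m\approx\bv_m\bu_m.
\end{equation}
\end{lemma}

\begin{proof}
Evaluate the variables in $M_n(K)$, and let $X$ be the value of $x$. If $\rank X^{n-2}=\rank X^{n-1}$, then these two powers have the same column space and $X^{n-1}X^D=X^{n-2}$. Hence $\ba$ and $\bb$ take the same value, and so do $\bu_m$ and $\bv_m$.

Suppose that $\rank X^{n-2}>\rank X^{n-1}$. The ranks of consecutive powers stay constant after their first repetition, so
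\[
n=\rank X^0>\rank X>\dots>\rank X^{n-1}.
\]
Therefore the value $B$ of $\bb$ has rank at most 1. Writing $B=\xi\eta$ for a column $\xi$ and a row $\eta$, we get $BYB=(\eta Y\xi)B$ for every $Y\in M_n(K)$. The values of $\bu_m$ and $\bv_m$ are thus scalar multiples of $B$, and they commute.
\end{proof}

\begin{remark}
In \cite{Vol21}, the meet of two elements is given by a term because powers stabilize. Likewise, the term $x^n(x^n)^\dag$ gives the meet of all projectors $x^i(x^i)^\dag$ in $M_n(K)$. The terms \eqref{eq:proj} are the two approximations that precede this meet. They can differ only when the second of them has rank at most 1, and this restores the commutativity used in \cite{ADV12}.
\end{remark}

Let $\V_N$ be the variety generated by $(M_N(\Q),\cdot,{}^\dag,{}^*)$. Bordering matrices with zeros shows that $\V_n\subseteq\V_N$ for $N\ge n$. An algebra $(S,\cdot,{}^*)$ with a single unary operation will be compared with these varieties by letting $s^\dag:=s^*$ for all $s\in S$.

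By a \emph{pointed monoid} we mean a monoid $D$ with an involutive anti-automorphism ${}^*$ and a distinguished element $e=e^2=e^*$. We regard ${}^*$, $1$, and $e$ as fundamental operations. The next construction converts a pointed monoid into an algebra in which the terms $\ba$ and $\bb$ can imitate $1$ and $e$.

Let $\Lambda:=\{1,\dots,n-1\}$, and let $R$ be the inverse monoid of all partial one-to-one maps of $\Lambda$, composed from right to left, with $\pi^*:=\pi^{-1}$. For a pointed monoid $D$, let $\widehat D$ be the disjoint union of $R$ and the set of \emph{brackets} $[i,d,j]$, where $i,j\in\Lambda$ and $d\in D$. We agree that $[i,d,j]=[i',d',j']$ exactly when
\[
d=d',\qquad (i=i'\ \text{ or }\ d=ed),\qquad (j=j'\ \text{ or }\ d=de).
\]
Extend the operations of $R$ to $\widehat D$ by the rules $[i,d,j]^*:=[j,d^*,i]$ and
\begin{align*}
[i,d,j]\cdot[i',d',j']&:=\begin{cases}[i,dd',j']&\text{if }j=i',\\ [i,ded',j']&\text{otherwise},\end{cases}\\
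\pi\cdot[i,d,j]&:=\begin{cases}[\pi(i),d,j]&\text{if $\pi(i)$ is defined},\\ [i,ed,j]&\text{otherwise},\end{cases}\\
[i,d,j]\cdot\pi&:=\begin{cases}[i,d,\pi^{-1}(j)]&\text{if $\pi^{-1}(j)$ is defined},\\ [i,de,j]&\text{otherwise}.\end{cases}
\end{align*}
These rules are well defined. Indeed, suppose that $d=ed$. When $[i,d,j]$ is the right factor, the two cases of the relevant rule give the same result, which does not depend on $i$. When it is the left factor, the middle entry of the product lies in $eD$, so $i$ is again immaterial. The case $d=de$ is symmetric. We need not verify associativity, since it will follow from Lemma~\ref{lem:critical}(i) for the algebras we are interested in.

\begin{lemma}
\label{lem:lift}
If a pointed monoid $D$ lies in the variety generated by pointed monoids $C$ and $C'$, then $\widehat D$ lies in the variety generated by $\widehat C$ and $\widehat{C'}$.
\end{lemma}

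\begin{proof}
Each homomorphism $h$ of pointed monoids induces a homomorphism $\widehat h$ that fixes $R$ pointwise and sends $[i,d,j]$ to $[i,h(d),j]$. If $h$ is onto, then so is $\widehat h$.

If a nonempty family of homomorphisms $h$ separates the elements of a pointed monoid, then the maps $\widehat h$ separate the elements of the corresponding algebra. To see this, it suffices to consider distinct brackets $[i,d,j]$ and $[i',d',j']$. If $d\ne d'$, take $h$ with $h(d)\ne h(d')$. Otherwise we may assume by symmetry that $i\ne i'$ and $d\ne ed$, and we take $h$ with $h(d)\ne h(ed)=e\,h(d)$.

It remains to recall that $D$ is a homomorphic image of a pointed monoid whose elements are separated by homomorphisms into $C$ and $C'$.
\end{proof}

For rational matrices, write $A\sim B$ if $A=cB$ for some nonzero $c\in\Q$, and denote the $\sim$-class of $A$ by $\overline A$. Since $(cA)^\dag=c^{-1}A^\dag$, the relation $\sim$ is a congruence of $(M_N(\Q),\cdot,{}^\dag,{}^*)$. Call $A$ a \emph{scaled partial isometry} if $AA^*A=cA$ for some nonzero $c\in\Q$. In this case $c^{-1}A^*$ satisfies \eqref{eq:penrose}, and hence
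\begin{equation}
\label{eq:dagger}
A^\dag\sim A^*.
\end{equation}
Suppose that a multiplicative submonoid of $M_r(\Q)$ consists of scaled partial isometries, is closed under transposition and multiplication by nonzero scalars, and contains a symmetric idempotent $E$. Its quotient modulo $\sim$, with $e:=\overline E$, is a pointed monoid, which we call a \emph{matrix model of size $r$}.

Let $G$ be the group of all permutation $3\times3$-matrices, regarded as a pointed monoid with $g^*=g^{-1}$ and $e=1$.

\begin{lemma}
\label{lem:models}
\emph{(i)} The algebra $\widehat G$ lies in $\V_n$.

\emph{(ii)} If $C$ is a matrix model of size $2$ with $E=\diag(1,0)$, then $\widehat C$ lies in $\V_n$.

\emph{(iii)} If $C$ is a matrix model of size $r$, then $\widehat C$ lies in $\V_{rn}$.
\end{lemma}

\begin{proof}
Let $f_0,\dots,f_{n-1}$ be the standard basis of the space of columns $\Q^n$. For $\pi\in R$, let $P_\pi$ be the rook matrix that fixes $f_0$ and sends $f_i$, $i\in\Lambda$, to $f_{\pi(i)}$ if $\pi(i)$ is defined and to $0$ otherwise. Then $P_\pi^\dag=P_\pi^*=P_{\pi^{-1}}$. Sending each $\pi$ to $P_\pi$ and each bracket to $0$, we get a homomorphism into $M_n(\Q)$ that separates every element of $R$ from all other elements. In each of the three cases it therefore suffices to find a homomorphism into a member of the variety in question that is one-to-one on brackets.

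(i) As $e=1$, a bracket is determined by its middle entry. The map $\pi\mapsto1$, $[i,g,j]\mapsto g$ is a homomorphism onto $G$, and $G\in\V_3\subseteq\V_n$.

(ii) and (iii). In case (ii), let $N:=n$, $Q_\pi:=P_\pi$, and let $V_i$ be the $n\times2$-matrix with the columns $f_0,f_i$. In case (iii), let
\[
N:=rn,\qquad Q_\pi:=I_r\otimes P_\pi,\qquad V_i:=E\otimes f_0+(I_r-E)\otimes f_i,
\]
where $I_r$ is the identity $r\times r$-matrix and $\otimes$ is the Kronecker product. In both cases, $V_iE$ does not depend on $i\in\Lambda$, and
\[
V_j^*V_i=\begin{cases}I&\text{if }i=j,\\E&\text{otherwise},\end{cases}\qquad
Q_\pi V_i=\begin{cases}V_{\pi(i)}&\text{if $\pi(i)$ is defined},\\V_iE&\text{otherwise}.\end{cases}
\]
Comparing this with the definition of $\widehat C$, we see that
\[
\pi\mapsto\overline{Q_\pi},\qquad [i,\overline A,j]\mapsto\overline{V_iAV_j^*}
\]
is a well-defined map $\widehat C\to M_N(\Q)/{\sim}$ that respects multiplication and ${}^*$. The matrices $Q_\pi$ and $V_iAV_j^*$ are scaled partial isometries, so by \eqref{eq:dagger} the map respects ${}^\dag$ as well.

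Suppose that $V_iAV_j^*\sim V_{i'}A'V_{j'}^*$. Then $A\sim(V_i^*V_{i'})A'(V_{j'}^*V_j)$. Thus $A=EA$ if $i\ne i'$, and $A=AE$ if $j\ne j'$. It follows that $[i,\overline A,j]=[i',\overline A,j']$ and $V_{i'}AV_{j'}^*\sim V_{i'}A'V_{j'}^*$. The latter relation yields $A\sim A'$, and the two brackets coincide.
\end{proof}

Now we define our critical semigroups. Let $m\ge5$ be odd, and let $\Gamma$ be the abelian group with generators $s_1,\dots,s_m$ and defining relations
\[
s_1^2=\dots=s_m^2=s_1s_2\cdots s_m=1.
\]
It is an elementary abelian 2-group in which any $m-1$ of the generators form a basis. Fix a transposition $\tau\in G$, and define $p\colon\Gamma\to G\cup\{0\}$ by
\[
p(1):=1,\qquad p(s_1)=\dots=p(s_m):=\tau,\qquad p(\gamma):=0\ \text{ for all other }\gamma.
\]
Let $D_m:=\Gamma\cup(\Gamma\times G\times\Gamma)\cup\{0\}$. Here $0$ is a zero, $\Gamma$ keeps its multiplication, and
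\begin{gather*}
\gamma(\alpha,g,\beta):=(\gamma\alpha,g,\beta),\qquad(\alpha,g,\beta)\gamma:=(\alpha,g,\beta\gamma),\\
(\alpha,g,\beta)(\alpha',g',\beta'):=\begin{cases}(\alpha,g\,p(\beta\alpha')\,g',\beta')&\text{if }p(\beta\alpha')\ne0,\\0&\text{otherwise}.\end{cases}
\end{gather*}
Thus $D_m$ is a Rees matrix semigroup over $G$ with the group of units $\Gamma$ adjoined. It is a pointed monoid with respect to
\[
0^*:=0,\qquad\gamma^*:=\gamma,\qquad(\alpha,g,\beta)^*:=(\beta,g^{-1},\alpha),\qquad e:=(1,1,1).
\]
Put $T_m:=\widehat{D_m}$. Everything we need to know about these finite algebras is gathered in the following statement.

\begin{lemma}
\label{lem:critical}
\emph{(i)} The algebra $T_m$ lies in $\V_{18n}$. In particular, its multiplication is associative.

\emph{(ii)} If $2k<m-1$, then every $k$-generated subalgebra of $T_m$ lies in $\V_n$.

\emph{(iii)} The identity \eqref{eq:main} fails in $T_m$ for each of the choices \eqref{eq:proj} and \eqref{eq:drazin}.
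\end{lemma}

\begin{proof}
Consider the rational $2\times2$-matrices $A$ such that either $\rank A\le1$ or $A^*A$ is a nonzero scalar matrix. They form a monoid of scaled partial isometries closed under transposition and multiplication by nonzero scalars. Let $C_2$ be the corresponding matrix model with $E:=\diag(1,0)$. For a subgroup $H$ of $\Gamma$, let $D(H)$ be the pointed submonoid $H\cup(H\times G\times H)\cup\{0\}$ of $D_m$. Both (i) and (ii) will be deduced from one claim.

\smallskip

\noindent\emph{Claim. Let $C$ be a pointed monoid, and let $\zeta\colon D(H)\setminus\{0\}\to C$ preserve $1$, $e$, ${}^*$, and all nonzero products. Suppose that $g\mapsto\zeta(\alpha,g,\beta)$ is one-to-one for all $\alpha,\beta\in H$. Then $D(H)$ lies in the variety generated by $C_2$ and $C$.}

\smallskip

To prove the claim, we use the matrices
\[
F_0:=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
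F_1:=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
F_2:=\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},\quad
F_3:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Their classes are fixed by ${}^*$ and form a Klein four-group in $C_2$. We have $EF_tE=E$ for $t=0,1,2$, and $EF_3E=0$. The first columns of the four matrices are pairwise nonproportional, and so are their first rows. Hence the class of the rank 1 matrix $F_sEF_t$ determines $s$ and $t$.

Let $\Theta$ be the set of all homomorphisms $\theta$ from $\Gamma$ to this four-group such that $\theta(s_i)\ne\overline{F_3}$ for all $i$. We show that
\begin{equation}
\label{eq:zero}
p(\gamma)=0\quad\text{if and only if}\quad\theta(\gamma)=\overline{F_3}\ \text{ for some }\theta\in\Theta.
\end{equation}
The `if' part is clear. If $p(\gamma)=0$, then $\gamma=\prod_{i\in Y}s_i$ for a set $Y$ with $2\le|Y|\le m-2$. Choose distinct $i_1,i_2\in Y$ and distinct $j_1,j_2\notin Y$. Send $s_{i_1},s_{j_1}$ to $\overline{F_1}$, send $s_{i_2},s_{j_2}$ to $\overline{F_2}$, and send the other generators to $\overline{F_0}$. This respects the defining relations of $\Gamma$ and yields $\theta\in\Theta$ with $\theta(\gamma)=\overline{F_3}$. Moreover, $\Theta$ separates the elements of $\Gamma$. Indeed, in view of \eqref{eq:zero}, it is enough to separate each $s_i$ from $1$, which is done by sending $s_i$ and one other generator to $\overline{F_1}$ and the rest to $\overline{F_0}$.

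Define $\varphi\colon D(H)\setminus\{0\}\to C_2^\Theta\times C$ by
\[
\varphi(\gamma):=\Bigl(\bigl(\theta(\gamma)\bigr)_{\theta\in\Theta},\,\zeta(\gamma)\Bigr),\qquad
\varphi(\alpha,g,\beta):=\Bigl(\bigl(\theta(\alpha)\overline E\,\theta(\beta)\bigr)_{\theta\in\Theta},\,\zeta(\alpha,g,\beta)\Bigr).
\]
The $C_2$-coordinates distinguish units from triples and determine $\gamma$ or the pair $\alpha,\beta$, respectively. The last coordinate then determines $g$. So $\varphi$ is one-to-one, and it clearly preserves $1$, $e$, and ${}^*$. Let $Z$ be the ideal of $C_2^\Theta\times C$ formed by the tuples with at least one zero $C_2$-coordinate. It is closed under ${}^*$ and disjoint from the image of $\varphi$. By \eqref{eq:zero} and the values of $EF_tE$, we have $\varphi(d)\varphi(d')=\varphi(dd')$ if $dd'\ne0$, and $\varphi(d)\varphi(d')\in Z$ if $dd'=0$. Hence the union of $Z$ and the image of $\varphi$ is a pointed submonoid whose Rees quotient modulo $Z$ is isomorphic to $D(H)$. The claim is proved.

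\smallskip

(i) The diagonal $3\times3$-matrices with diagonal entries $\pm1$ and determinant 1 form a four-group. Define a homomorphism $\Delta$ from $\Gamma$ to this group by sending $s_1,s_2,s_3$ to its three nonidentity elements and letting $\Delta(s_i):=\Delta(s_1)$ for $i>3$. This is legitimate as $m-3$ is even. Let $\Pi_\pm:=\frac12(I_3\pm\tau)$, and put
\[
L(\gamma):=\Pi_+\otimes\diag\bigl(I_3,\Delta(\gamma)\bigr)+\Pi_-\otimes\diag\bigl(\Delta(\gamma),\Delta(\gamma)\bigr).
\]
Since $\Pi_+$ and $\Pi_-$ are complementary projectors, $L$ is a representation of $\Gamma$ by symmetric orthogonal $18\times18$-matrices. Let $J$ be the $6\times6$-matrix with all entries equal to 1. For a diagonal matrix $A$, one has $JAJ=(\operatorname{tr}A)J$, and the trace of $\Delta(\gamma)$ is $-1$ unless $\Delta(\gamma)=I_3$. Therefore, for all $g,g'\in G$,
\begin{equation}
\label{eq:big}
(g\otimes J)L(\gamma)(g'\otimes J)=\begin{cases}6\,gg'\otimes J&\text{if }\Delta(\gamma)=I_3,\\2\,g\tau g'\otimes J&\text{otherwise}.\end{cases}
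\end{equation}
It follows that the nonzero rational multiples of the matrices $L(\gamma)$ and $L(\alpha)(g\otimes J)L(\beta)$ form a monoid closed under transposition. It consists of scaled partial isometries, as $A=L(\alpha)(g\otimes J)L(\beta)$ satisfies $AA^*A=36A$. Let $C_{18}$ be the corresponding matrix model with the distinguished idempotent $\frac16I_3\otimes J$. Since $\Delta(s_i)\ne I_3$ for all $i$, formula \eqref{eq:big} shows that
\[
\zeta(\gamma):=\overline{L(\gamma)},\qquad\zeta(\alpha,g,\beta):=\overline{L(\alpha)(g\otimes J)L(\beta)}
\]
meets the conditions of the claim with $H=\Gamma$ and $C=C_{18}$. Now Lemmas~\ref{lem:lift} and~\ref{lem:models}(ii),(iii) give $T_m\in\V_{18n}$.

(ii) Any $k$ elements of $T_m$ involve at most $2k$ elements of $\Gamma$. Let $H$ be the subgroup that the latter generate. The given elements then lie in the subalgebra $\widehat{D(H)}$ of $T_m$. Since $2k<m-1$, the subgroup $H$ is proper, so $s_j\notin H$ for some $j$. The generators other than $s_j$ form a basis of $\Gamma$, and hence there is a homomorphism $\chi\colon\Gamma\to\{1,\tau\}$ with $\chi(s_i)=\tau$ for all $i\ne j$. Then $\chi(\gamma)=p(\gamma)$ for every $\gamma\in H$ with $p(\gamma)\ne0$. Consequently,
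\[
\zeta(\gamma):=\chi(\gamma),\qquad\zeta(\alpha,g,\beta):=\chi(\alpha)\,g\,\chi(\beta)
\]
meets the conditions of the claim with $C=G$. By Lemmas~\ref{lem:lift} and~\ref{lem:models}(i),(ii), we get $\widehat{D(H)}\in\V_n$.

(iii) Let $\pi\in R$ be the shift $i\mapsto i-1$ defined for $2\le i\le n-1$. Then $\pi^{n-2}$ is the map $n-1\mapsto1$ defined at a single point, and $\pi^{n-1}$ is empty. Take a 3-cycle $\sigma\in G$ and consider the evaluation
\[
x\mapsto\pi,\quad z\mapsto(\pi^{n-2})^{-1},\quad y_0\mapsto[1,(1,\sigma,1),1],\quad y_i\mapsto[1,s_i,1]\ \ (i=1,\dots,m).
\]
For both \eqref{eq:proj} and \eqref{eq:drazin}, the value of $\ba$ is the identity map of $\{1\}$ and the value of $\bb$ is the empty map. The brackets $[1,d,1]$ form a copy of the semigroup $D_m$. On this copy, multiplication by the value of $\ba$ on either side changes nothing, while multiplication by the value of $\bb$ amounts to multiplication by $e$. Since $es_ie=(1,\tau,1)$ and $m$ is odd, the values of $\bu_m$ and $\bv_m$ correspond to
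\[
(1,\sigma,1)\,es_1es_2e\cdots es_me=(1,\sigma\tau,1)\quad\text{and}\quad(1,\sigma,1)\,es_1s_2\cdots s_me=(1,\sigma,1),
\]
respectively. These two elements do not commute because $\tau\sigma\ne\sigma\tau$.
\end{proof}

\begin{remark}
Hiding a group element in a long cycle of a sandwich matrix is an old device. It goes back to Mashevitzky \cite{Mas83} and underlies the proof for $n=2$ in \cite{ADV12}. The construction $D\mapsto\widehat D$ and the use of the units $s_1,\dots,s_m$ to close the cycle are what adapt it to Lemma~\ref{lem:identity}.
\end{remark}

Any set $\Omega$ of $(\cdot,{}^\dag,{}^*)$-terms can be used as a signature: each term in $\Omega$ names the corresponding term operation. We refer to identities in this signature as \emph{$\Omega$-identities}.

\begin{theorem}
\label{thm:main}
Let $n\ge3$, and let $K$ be a subfield of the complex field closed under conjugation. Let $\Omega$ be a set of $(\cdot,{}^\dag,{}^*)$-terms that contains $xy$ and at least one of $x^\dag$, $xx^\dag$, $x^D$. Then there is no $k$ such that all $\Omega$-identities of $M_n(K)$ follow from those with at most $k$ variables together with the $\Omega$-identities of $M_{18n}(K)$. In particular, the algebras $(M_n(K),\cdot,{}^\dag)$ and $(M_n(K),\cdot,{}^\dag,{}^*)$ are not finitely based.
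\end{theorem}

\begin{proof}
Suppose that such a number $k\ge1$ exists, and take an odd $m\ge2k+3$. Make $T_m$ an algebra of signature $\Omega$ by interpreting each term in $\Omega$ as a term operation of $T_m$.

Consider an $\Omega$-identity of $M_n(K)$ with at most $k$ variables. Expanding its operations, we obtain a $(\cdot,{}^\dag,{}^*)$-identity in the same variables. It holds in $M_n(K)$, hence in the subalgebra $M_n(\Q)$, and hence throughout $\V_n$. Every evaluation of its variables in $T_m$ takes place in a $k$-generated subalgebra, which lies in $\V_n$ by Lemma~\ref{lem:critical}(ii). Thus $T_m$ satisfies the identity. In the same way, Lemma~\ref{lem:critical}(i) shows that $T_m$ satisfies all $\Omega$-identities of $M_{18n}(K)$.

By the choice of $k$, the algebra $T_m$ must then satisfy every $\Omega$-identity of $M_n(K)$. But \eqref{eq:main} can be written as an $\Omega$-identity: use \eqref{eq:proj} if $\Omega$ contains $x^\dag$ or $xx^\dag$, and \eqref{eq:drazin} if it contains $x^D$. This identity holds in $M_n(K)$ by Lemma~\ref{lem:identity} and fails in $T_m$ by Lemma~\ref{lem:critical}(iii), a contradiction.
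\end{proof}

\begin{remark}
A nonzero finite-dimensional $C^*$-algebra is a direct product of full complex matrix algebras. In the signature $(\cdot,{}^\dag)$, it generates the same variety as its largest factor. The algebra $(\mathbb C,\cdot,{}^\dag)$ generates the finitely based variety of all commutative inverse semigroups. So Theorem~\ref{thm:main} and the result of \cite{ADV12} for $n=2$ combine into a criterion: the $(\cdot,{}^\dag)$-identities of a finite-dimensional $C^*$-algebra are finitely based if and only if the algebra is commutative.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} shows that the obstruction comes from the dimension: the identities of $M_n(K)$ cannot be obtained by adding finitely many identities to those valid for matrices of all sizes. We do not know whether the $(\cdot,{}^\dag)$-identities valid for all sizes are themselves finitely based, or whether $18n$ can be replaced by $n+1$.
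\end{remark}

\end{document}
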